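# Magnetic Frustration of the General Fullerene $C_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical Heisenberg antiferromagnet is studied on an arbitrary fullerene. We prove that exactly two fullerenes reach the energy bound set by isolated pentagons: icosahedral $C_{60}$, and the $D_{6h}$ isomer of $C_{84}$, whose ground state is coplanar. This disproves the hypothesis of Coffey and Trugman that $C_{60}$ is unique, and replaces it by a complete list. We also obtain the ground state energy of every isomer, up to an error bounded independently of its size and shape, from the distances between its pentagons. The frustration energy is at most $(3\sqrt3\pi/5)J\ln n+O(1)$, with equality for the icosahedral cages. For one ratio of couplings the magnetization curve of $D_{6h}$ $C_{84}$ is found exactly, and has no jump.

---

A fullerene $C_n$ is a closed cage of $n$ three-fold coordinated carbon atoms, with 12 pentagonal and $n/2-10$ hexagonal faces [1]. At half filling and strong Coulomb repulsion each atom carries one spin, and superexchange couples neighbors antiferromagnetically. Coffey and Trugman [2] studied the classical limit

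$$
H=J_1\sum^{p}_{\langle j,k\rangle}\vec\sigma_j\cdot\vec\sigma_k+J_2\sum^{np}_{\langle j,k\rangle}\vec\sigma_j\cdot\vec\sigma_k ,\tag{1}
$$

in which $J_1>0$ acts on the bonds that belong to a pentagon and $J_2>0$ on the rest. The $\vec\sigma_j$ are unit vectors. We allow them any number $d\ge2$ of components, the physical value being $d=3$. The minimum of $H$ is denoted by $E_0$.

A Fourier transform around one pentagon turns $\sum_j\vec\sigma_j\cdot\vec\sigma_{j+1}$ into $\sum_q\cos q\,|\tilde\sigma_q|^2$, where $\sum_q|\tilde\sigma_q|^2=5$. With $\gamma=\cos(\pi/5)$, this gives

$$
\sum_{j=1}^5\vec\sigma_j\cdot\vec\sigma_{j+1}\ge-5\gamma+\frac{1+\gamma}{5}\Big|\sum_{j=1}^5\vec\sigma_j\Big|^2 ,\tag{2}
$$

with equality when the components $q=\pm2\pi/5$ vanish. The value $-5\gamma$ therefore requires $\vec\sigma_j=\vec e_1\cos(4\pi j/5)+\vec e_2\sin(4\pi j/5)$, and the five unit lengths force $\vec e_1,\vec e_2$ to be orthonormal. We call this arrangement a pentagram. Two adjacent spins of a pentagram fix the others through $\vec\sigma_{j-1}+\vec\sigma_{j+1}=-2\gamma\vec\sigma_j$.

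When no two pentagons touch, Eq. (2) yields the bound of Ref. [2],

$$
E_0\ge E_b=-60\gamma J_1-(3n/2-60)J_2 .\tag{3}
$$

Call a state *ideal* if every pentagon carries a pentagram and every other bond joins antiparallel spins. We say that a fullerene *reaches the bound* if it has an ideal ground state. For isolated pentagons this means $E_0=E_b$. The definition also applies when pentagons touch, and for $C_{20}$ it is the condition $E_0=-30\gamma J_1$ tested in Ref. [2].

Coffey and Trugman found numerically that $C_{60}$ reaches the bound, while $C_{20}$, $C_{70}$ and the $T_d$ isomer of $C_{84}$ do not. They put forward the hypothesis that no other fullerene reaches it, and left open how to treat a general isomer without a separate minimization. Later numerical work found that capped $(5,5)$ nanotubes [3] and icosahedral $C_{80}$ [4] also miss the bound. The hypothesis nevertheless has one exception.

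*A fullerene reaches the bound if and only if it is icosahedral $C_{60}$ with $d\ge3$, or the $D_{6h}$ isolated-pentagon isomer of $C_{84}$ with $d\ge2$. In both cases the ground state is independent of $J_1/J_2$ and unique up to a global orthogonal transformation.*

To prove this, we first dispose of touching pentagons. Let two of them share the bond $xy$. In an ideal state the other two neighbors of $x$ both have the spin $-2\gamma\vec\sigma_x-\vec\sigma_y$. The exchange field on $x$ is then $-J_1(4\gamma\vec\sigma_x+\vec\sigma_y)$, which is not collinear with $\vec\sigma_x$. The state is not stationary, and so is not a ground state.

Now take an ideal state on a cage with isolated pentagons. The pentagon bonds of a hexagon have no atom in common, so there are at most three. We call their number the type of the hexagon. For each pentagon $P$ let $\nu_P=\vec\sigma_j\wedge\vec\sigma_{j+1}$, with the atoms numbered clockwise. (For $d=3$ this is the cross product.) It is nonzero, is the same for all five bonds, and specifies an oriented spin plane. Following the spins around a hexagon gives three rules.

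(a) Type 1 does not occur, since five antiparallel bonds make the sixth antiparallel.

(b) The two pentagons on a hexagon of type 2 have $\nu_{P'}=-\nu_P$. If one pentagon bond leads from the spin $\vec a$ to $\vec b$, then the four antiparallel bonds force the other to lead from $\pm\vec b$ to $\pm\vec a$, with equal signs.

(c) The three pentagons on a hexagon of type 3 have three different spin planes. The six spins can be written $-\vec a,\vec b,-\vec b,\vec c,-\vec c,\vec a$, with $\vec a\cdot\vec b=\vec b\cdot\vec c=\vec c\cdot\vec a=\gamma$. The Gram determinant $(1-\gamma)^2(1+2\gamma)$ is positive, so $\vec a,\vec b,\vec c$ are independent.

Suppose that some hexagon has type 3, which requires $d\ge3$. An adjacent hexagon borders two of the same pentagons. Their planes differ, so by (b) it too has type 3. The hexagons form a connected set, because each pentagon is ringed by them, and hence all have type 3. Shrinking each pentagon to a point leaves a triangulation with 12 vertices of degree five, which is the icosahedron. The cage is therefore $C_{60}$. The first hexagon is fixed up to an orthogonal transformation, and two pentagons on any hexagon determine the third. This proves uniqueness of the state.

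The state itself, found in Ref. [2] and also obtainable by eigenvector methods [5], has a short description. Take the icosahedron whose vertices $\vec u_i$ are the cyclic permutations of $(0,\pm1,\pm(1+\sqrt5)/2)$, and let $\vec u_i^{\,*}$ result from changing the sign of $\sqrt5$. The cosine between neighbors changes from $1/\sqrt5$ to $t=-1/\sqrt5$. The atoms of $C_{60}$ are the ordered pairs $(i,j)$ of neighbors. Point the spin of $(i,j)$ along $\vec u_i^{\,*}\times\vec u_j^{\,*}$. Non-pentagon bonds are then antiparallel, and pentagon bonds have cosine $(t-t^2)/(1-t^2)=-\gamma$.

There remain the cages in which every hexagon has type 0 or 2. In a hexagon of type 2 the four non-pentagon bonds form two runs. We call the hexagon *para* if the runs have lengths 2 and 2, and *meta* if they have lengths 1 and 3.

Each pentagon atom $x$ has one non-pentagon bond $xy$, its spoke, which lies between two hexagons of type 2. These cannot both be para. Otherwise all three neighbors of $y$ would be pentagon atoms, and the three hexagons at $y$ would make three $\nu$'s pairwise opposite. There are thus three kinds of spoke. It is *direct* if $y$ is a pentagon atom, in which case both hexagons are meta. Otherwise it is *polar* if both hexagons are meta, and *equatorial* if one is para.

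Consider the five hexagons around a pentagon $P$. A meta hexagon contains exactly one direct spoke of $P$, and a para hexagon contains none. The direct spokes therefore pair up the meta hexagons, and the number of para hexagons is odd. No two of these are consecutive, so there is exactly one. The spokes of every pentagon consequently have the cyclic order

$$
\text{polar, direct, equatorial, equatorial, direct.}
$$

Let $xy$ be a polar spoke. The atom $y$ and its other two neighbors are non-pentagon atoms. A hexagon of type 2 has only two such atoms, so the third hexagon $Z$ at $y$ has type 0. Each neighbor of $y$ on $Z$ lies on a run of length 3, and is therefore the end of a spoke. That spoke is again polar, since $Z$ contains no pentagon atom. Continuing around $Z$ we find six polar spokes. They lead to six distinct pentagons, joined in a ring by direct spokes. Every pentagon belongs to exactly one such cap of 36 atoms, so there are two caps.

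In one cap, label the atoms of $Z$ by $c_m$, with $m$ taken mod 6. Label the atoms of the pentagon $P_m$ by $x_m,v_m^+,t_m^+,t_m^-,v_m^-$ in cyclic order. The spokes are $x_mc_m$, $v_m^+v_{m+1}^-$ and $t_m^\pm y_m^\pm$. The outer meta hexagon on each direct spoke supplies a bond $y_m^+y_{m+1}^-$. The para hexagon of $P_m$ shows that the third neighbors of $y_m^+$ and $y_m^-$ are adjacent atoms of another pentagon $P'_m$. The $P'_m$ are distinct, since each pentagon has only one para hexagon.

The hexagon beyond the bond $y_m^+y_{m+1}^-$ contains a run of length 3 from $P'_m$ to $P'_{m+1}$. These two pentagons are therefore joined by a direct spoke, and all the $P'_m$ lie in one cap. It must be the second cap, for otherwise the cage would be disconnected. The two caps are thus mirror images, joined through the 12 atoms $y_m^\pm$. This fixes the cage. It has $36+12+36=84$ atoms and symmetry $D_{6h}$.

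This cage does carry an ideal state. Put all the spins in one plane, at angles

$$
\begin{aligned}
&\theta(x_m)=m\pi,\qquad \theta(v_m^\pm)=m\pi\pm(-1)^m\frac{4\pi}5,\qquad \theta(t_m^\pm)=m\pi\pm(-1)^m\frac{8\pi}5,\\
&\theta(c_m)=\theta(x_m)+\pi,\qquad \theta(y_m^\pm)=\theta(t_m^\pm)+\pi,
\end{aligned}\tag{4}
$$

and give mirror-image atoms equal spins. Modulo $2\pi$, the angle changes by $\pm4\pi/5$ along every pentagon bond and by $\pi$ along every other bond. The state is unique because each hexagon of type 2 passes two adjacent spins from one pentagon to the next, and every remaining atom is bonded to a pentagon. This completes the classification.

For $J_1=J_2=J$ the energy of state (4) is $-(81+15\sqrt5)J=-114.541020J$, compared with $-113.892689J$ for the $T_d$ isomer [2]. Neighboring pentagons have opposite normals, so the skyrmion number of Ref. [2] is undefined. The second hypothesis of that paper, that this number is nonzero whenever it is defined, is unaffected. The $D_{6h}$ isomer was among the cages treated by noncollinear Hartree–Fock theory in Ref. [6]. We have not compared Eq. (4) with that numerical solution, and claim no priority for the spin pattern itself.

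We turn to the energy of a general isomer. Measure the distance between two pentagons by the number of steps between adjacent faces. For a set $K$ of $|K|$ pentagons, let $D_K$ be the largest distance between two members, with $D_K=1$ for a single pentagon. Let $B_K$ be the smallest distance from a member to a pentagon outside $K$. Write $\ln_+x=\max(\ln x,0)$.

*For every fullerene, whether or not its pentagons are isolated,*

$$
\frac{E_0}{J_2}=-\frac{3n}2+\frac{\sqrt3\,\pi}{2}\sum_{|K|=1,3,5}\frac{1}{6-|K|}\,\ln_+\frac{B_K}{D_K}+O(1).\tag{5}
$$

*The sum runs over all sets of one, three or five pentagons. The error is bounded by a constant that depends on $J_1/J_2$, but not on $n$, on the isomer, or on $d\ge2$.*

Each term is the energy of a half vortex on the cone that surrounds an odd group of pentagons. Half vortices at frustrated plaquettes [7] and vortices on curved surfaces [8] are familiar. Rings around one, three and five pentagons also control the Ising version of the problem [9]. What has to be shown is that noncoplanar states gain only a bounded amount, and that all errors are uniform over cages of every shape. We do this by introducing a conformal coordinate and proving matching upper and lower bounds.

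Replacing $J_1$ by $J_2$ shifts the energy of any state by at most $60|J_1-J_2|$. We therefore set $J_1=J_2=1$ and study the frustration energy $F=E_0+3n/2$. The notation $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$, and $X\asymp Y$ means that $X\lesssim Y$ and $Y\lesssim X$.

Replace each atom by a unit equilateral triangle, and glue the triangles of bonded atoms along an edge. The vertices of the resulting surface are the faces of the cage. The surface is flat except at the 12 pentagons, where the total angle is $5\pi/3$. Measuring $B_K$ and $D_K$ along the surface changes them by bounded factors [10], so we may do so in Eq. (5). In a conformal coordinate $z$ on the Riemann sphere, with the pentagons at finite points $z_j$, the element of length is [11]

$$
\mu(z)|dz|,\qquad \mu(z)=A\prod_{j=1}^{12}|z-z_j|^{-1/6}.\tag{6}
$$

Indeed $\ln\mu+\frac16\sum_j\ln|z-z_j|$ is harmonic and bounded, and hence constant. The coordinate can be chosen so that all $|z_j|\le1$ and any seven of the $z_j$ have Euclidean diameter greater than $1/100$ [12]. Then $\mu\ge A/4$ on the unit disk. The total area is $\sqrt3n/4$, so $A\lesssim\sqrt n$.

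Define the local length scale

$$
\ell_i(s)=As\prod_{j=1}^{12}\max(s,|z_i-z_j|)^{-1/6},\tag{7}
$$

which changes by a bounded factor when $s$ does. We need three facts.

(i) On the disk $|z-z_i|\le s$ we have $\mu\ge\ell_i(s)/(4s)$.

(ii) If the disk $|z-z_i|\le2s$ contains at most five of the $z_j$, then every point with $|z-z_i|\le s$ is within surface distance $\lesssim\ell_i(s)$ of $z_i$.

(iii) The pentagons can be divided into two sets of six, each of surface diameter $\lesssim A$.

Fact (i) follows from $|z-z_j|\le2\max(s,|z_i-z_j|)$. For the others, note that a path of Euclidean length $L$, made of at most three segments or circular arcs, has $\int|z-z_j|^{-p/6}|dz|\lesssim L^{1-p/6}$ for $p\le5$. To get (ii), integrate along a radius. The product over the $p\le5$ nearby points is at most $\sum_j|z-z_j|^{-p/6}$, and the distant points have $|z-z_j|\ge|z_i-z_j|/2$.

For (iii), let $T$ be a set of six points with the smallest Euclidean diameter $\tau$, and let $T'$ be the other six. From any $z$, the sixth nearest point is at least $\tau/2$ away and the seventh at least $1/200$ away. Hence

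$$
\mu(z)\lesssim A\tau^{-1/6}\sum_j|z-z_j|^{-5/6},\tag{8}
$$

and any segment of length $\lesssim\tau$ has surface length $\lesssim A$. This settles $T$, and also $T'$ if $\tau\ge1/1000$.

If $\tau<1/1000$, draw the circle of radius $1/200$ about one point of $T$. All of $T'$ lies outside it. Join two points of $T'$ by a segment, and replace any chord of the circle by the shorter arc. The path has length $\lesssim\tau'$, the Euclidean diameter of $T'$. It stays at least $1/250$ from $T$, and each of its points is at least $\tau'/2$ from some member of $T'$. Equation (8) thus holds along it with $\tau'$ in place of $\tau$, which proves (iii). In particular,

$$
B_K\lesssim A\lesssim\sqrt n\qquad\text{for }|K|\le5.\tag{9}
$$

These facts translate Eq. (5) into the $z$ plane. For a set $K$ of $p\le5$ pentagons choose a member $z_i$ as base point, and write $\ell=\ell_i$. Let $a=a_K$ be the Euclidean diameter of $K$, and $b=b_K$ its Euclidean distance from the other points. Then

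$$
B_K\lesssim\ell(a+b).\tag{10}
$$

To see this put $s=a+b\le4$, so that some nonmember lies within $s$ of $z_i$. If at most five points lie within $2s$, use (ii). Otherwise Eq. (7) gives $\ell(s)\ge A/8$, and Eq. (9) applies.

For a single pentagon, Eq. (10) gives $\ell(b)\gtrsim1$, and $\ell(s)\propto s^{5/6}$ for $s\le b$. We can therefore choose a core radius $r_i\le b/4$ with $\ell(r_i)\asymp1$. From here on we set $a=r_i$ for a single pentagon, which leaves Eq. (10) valid.

In all cases $D_K\gtrsim\ell(a)$, by (i) or by the choice of $r_i$. If $b<4a$, Eq. (10) then gives $B_K\lesssim D_K$. If $b\ge4a$, facts (i) and (ii) together with Eq. (10) give $D_K\asymp\ell(a)$ and $B_K\asymp\ell(b)$. In this second case, since $D_K\gtrsim1$,

$$
\ell(s)=\ell(a)(s/a)^{1-p/6}\gtrsim(s/a)^{1/6},\qquad a\le s\le b.\tag{11}
$$

In both cases $\ln_+(B_K/D_K)=(1-p/6)\ln_+(b/a)+O(1)$. Equation (5) is therefore equivalent to

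$$
F=\frac{\pi}{4\sqrt3}\Lambda+O(1),\qquad \Lambda=\sum_{|K|=1,3,5}\ln_+\frac{b_K}{a_K}.\tag{12}
$$

The upper bound comes from a coplanar state with a half vortex on each pentagon. We first choose the signs of the vortices. For each $s$, join the points $z_j$ that are at most $s$ apart, and call the connected groups clusters. Clusters only merge as $s$ grows, so the points can be numbered in such a way that every cluster consists of consecutive numbers. Put $\epsilon_i=(-1)^i$. Even clusters are then neutral, and odd clusters have charge $\pm1$. The Coulomb energy of these charges is

$$
W\equiv-\sum_{i\ne j}\epsilon_i\epsilon_j\ln|z_i-z_j|-\sum_i\ln r_i=\Lambda+O(1).\tag{13}
$$

To verify Eq. (13), let $s_{ij}$ be the value of $s$ at which $i$ and $j$ first share a cluster, and put $s_{ii}=r_i$. For $i\ne j$ we have $|z_i-z_j|/11\le s_{ij}\le|z_i-z_j|$. Since the total charge vanishes,

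$$
W=\sum_{i,j}\epsilon_i\epsilon_j\int_{s_{ij}}^2\frac{ds}s+O(1).
$$

At each $s$ the integrand is the sum of the squared charges of the clusters. A cluster $K$ contributes from a value of $s$ between $a_K/11$ and $a_K$ up to $s=b_K$. An odd cluster thus gives $\ln_+(b_K/a_K)+O(1)$, which is $O(1)$ if it has seven or more members. Every set with $b_K>a_K$ is a cluster, so Eq. (13) follows.

Put $\epsilon_f=0$ on the hexagons, and solve the lattice Poisson equation

$$
\sum_{f'\text{ adjacent to }f}(V_f-V_{f'})=\pi\epsilon_f
$$

on the faces. Along each directed bond let the spin angle advance by $\pi+V_{\rm left}-V_{\rm right}$. Modulo $2\pi$, this changes sign when the bond is reversed and sums to zero around every face. It therefore defines a spin state. Using $1-\cos x\le x^2/2$, we have

$$
F\le\tfrac12G,\qquad G=\sum_{\rm bonds}(V_f-V_{f'})^2=\pi\sum_i\epsilon_iV_i .\tag{14}
$$

Extend $V$ linearly over each triangle. The squared components of a vector along the three edges add up to $3/2$ of its squared length, so $\int|\nabla V|^2=G/\sqrt3$ over the surface. The differences $V_f-V_{f'}$ leaving any set $\{V\ge\text{const}\}$ are positive and add up to at most $6\pi$. Hence $|\nabla V|\lesssim1$. By (ii), the mean $\bar V_i$ of $V$ on the circle $|z-z_i|=r_i$ equals $V_i+O(1)$.

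Spread the charge $\epsilon_i$ uniformly over this circle. The potential is

$$
U=-\frac1{2\pi}\sum_i\epsilon_i\ln\max(|z-z_i|,r_i).
$$

The disks are disjoint, so Green's identity gives $\int|\nabla U|^2=W/(2\pi)$ and $\int\nabla U\cdot\nabla V=\sum_i\epsilon_i\bar V_i$. These integrals are conformally invariant, and may be taken on the surface or in the plane. The Schwarz inequality now yields

$$
G\le\pi\Big(\frac G{\sqrt3}\,\frac W{2\pi}\Big)^{1/2}+O(1)\le\frac G2+\frac{\pi W}{4\sqrt3}+O(1).
$$

With Eqs. (13) and (14), this is the upper bound in Eq. (12).

The lower bound uses disjoint annuli, as in the theory of Ginzburg–Landau and XY vortices [13]. Winding numbers are not available for $d\ge3$, and odd loops of bonds take their place. In an arbitrary state, let $\alpha_e\in[0,\pi]$ be the angle between $\vec\sigma_j$ and $-\vec\sigma_k$ on the bond $e=jk$, so that $H+3n/2=\sum_e(1-\cos\alpha_e)$. Along a loop of odd length, the spins taken with alternating signs lead from a unit vector to its opposite. Hence, for any $d$,

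$$
\sum_{e\,\in\,\text{odd loop}}\alpha_e\ge\pi.\tag{15}
$$

Fix a large absolute constant $\lambda\ge8$. For each $K$ in Eq. (12) with $b>\lambda^2a$, let $s=|z-z_i|$ be measured from its base point. Define the annuli

$$
R_K:\ \lambda a\le s\le b/\lambda,\qquad R'_K:\ \lambda a/2\le s\le2b/\lambda .
$$

The $R'_K$ do not overlap. Two of the sets $K,K'$, being clusters, are either disjoint or nested. If they are disjoint, their base points are at least $\max(b_K,b_{K'})$ apart. If $K\subset K'$, then $b_K\le a_{K'}$, and $R'_K$ lies within $5a_{K'}/4$ of the base point of $K'$.

On $R'_K$ every $j$ satisfies $|z-z_j|\ge s/2$ and $|z-z_j|\asymp\max(s,|z_i-z_j|)$. By Eq. (11), the surface gradient of $\ln s$ has magnitude

$$
g=\frac1{s\mu}\asymp\frac1{\ell(s)}\lesssim(a/s)^{1/6}.\tag{16}
$$

We choose $\lambda$ so large that $g\le1/10$ on $R'_K$. Every triangle that meets $R_K$ then lies in $R'_K$. Identify each bond with the corresponding edge of the triangles, and give it the weight

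$$
w_e=\frac1{2\sqrt3}\int_e|d\ln s|
$$

if it meets some $R_K$. All other bonds have $w_e=0$.

A circle of constant $s$ in $R_K$ encloses an odd number of pentagons. The bonds that separate the enclosed faces from the others form closed loops, and each of them meets the circle. Their total number has the parity of the sum of the sizes of the enclosed faces, so one of the loops is odd. Integrating Eq. (15) over $\ln s$ and summing over $K$ gives

$$
\sum_ew_e\alpha_e\ge\frac{\pi}{2\sqrt3}\Lambda-O(1).\tag{17}
$$

We also need the sum of the squared weights. On a triangle that meets $R_K$, let $\zeta$ be a flat complex coordinate, with $d\zeta/dz=A\prod_j(z-z_j)^{-1/6}$. The function $\psi=d\ln(z-z_i)/d\zeta$ has $|\psi|=g$, and

$$
\Big|\frac{d}{d\zeta}\frac1\psi\Big|=\Big|1-\frac16\sum_j\frac{z-z_i}{z-z_j}\Big|\le5 .
$$

Since $|1/\psi|\ge10$, the gradient of $\ln s$ is constant over the triangle up to a relative error $O(g)$. The three values of $w_e^2$ therefore add up to at most $g^2/8+O(g^3)$.

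Each edge lies in two triangles of area $\sqrt3/4$. Moreover $g^2$ times the element of area is $ds\,d\phi/s$, where $\phi=\arg(z-z_i)$. By Eq. (16), the integrals of $g^3$ and $g^4$ over $R'_K$ are bounded. It follows that

$$
\sum_ew_e^2\le\frac{\pi}{2\sqrt3}\Lambda+O(1),\qquad\sum_ew_e^4=O(1).\tag{18}
$$

Finally, for all $w\ge0$ and $0\le\alpha\le\pi$,

$$
1-\cos\alpha\ge w\alpha-\tfrac12w^2-27w^4 .\tag{19}
$$

For $\alpha\ge5w$ this follows from $1-\cos\alpha\ge2\alpha^2/\pi^2$. For $\alpha<5w$ it follows from $1-\cos\alpha\ge\alpha^2/2-\alpha^4/24$. Summing Eq. (19) over the bonds and using Eqs. (17) and (18) gives $F\ge\pi\Lambda/(4\sqrt3)-O(1)$. This proves Eq. (5).

Equation (5) determines how frustrated a fullerene can be. Write each nonzero logarithm as $\int_{D_K}^{B_K}dr/r$. At a given $r$, the sets with $D_K\le r<B_K$ are disjoint, since a set $K'$ that overlaps $K$ and extends beyond it has $D_{K'}\ge B_K$. Also $1/(6-p)\le p/5$ for $p=1,3,5$. The coefficients at each $r$ therefore add up to at most $12/5$, and by Eq. (9) only $1\le r\lesssim\sqrt n$ contributes. For every fullerene, then,

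$$
\frac{E_0}{J_2}\le-\frac{3n}2+\frac{3\sqrt3\,\pi}5\ln n+O(1).\tag{20}
$$

In an icosahedral cage the pentagons sit at the corners of 20 flat triangles of side $\sqrt{n/20}$. The 12 single pentagons in Eq. (5) then make Eq. (20) an equality, so its coefficient is sharp. For Ising spins the corresponding sharp bound on $F$ is $2\sqrt{12n/5}$ [9]. Continuous spins replace the square root by a logarithm.

The excess $E_0-E_b$ thus diverges along the icosahedral series. It stays bounded for a nanotube of any length with fixed caps, because every $B_K$ in Eq. (5) is at most the diameter of a cap. This is consistent with the small excess found numerically in Ref. [3]. Ground states of some small fullerenes use as many as five spin components when these are allowed [4]. Equation (5) shows that all components beyond the second together gain only a bounded energy, however large the cage.

Lastly we apply a magnetic field, adding $-h\sum_j\sigma_j^z$ to Eq. (1) with $d=3$. Every cage examined in Ref. [2] has a discontinuity in the moment $M$ or in $dM/dh$, and jumps in $M$ have been found numerically in icosahedral cages up to $n=720$ [14]. The $D_{6h}$ isomer of $C_{84}$ behaves differently, at least for the ratio

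$$
J_2/J_1=(1+\gamma)/2=(5+\sqrt5)/8\approx0.9045 .
$$

We complete squares, as was done for the icosidodecahedron [15]. Assign one third of the field on each atom to each of its three bonds. Put $\eta=h/(6J_2)$, and let $\vec S_P$ and $\vec S_e$ be the total spins of a pentagon and of a non-pentagon bond. Equation (2) gives

$$
H-h\sum_j\sigma_j^z\ge\text{const}+\frac{2J_2}5\sum_P|\vec S_P-5\eta\hat z|^2+\frac{J_2}2\sum_e^{np}|\vec S_e-2\eta\hat z|^2 .\tag{21}
$$

Let $\vec\sigma_j^{\,0}$ be state (4), placed in the $xy$ plane. For $0\le\eta\le1$ the spins $\sqrt{1-\eta^2}\,\vec\sigma_j^{\,0}+\eta\hat z$ give equality in Eq. (21) and make every square vanish. The squares must then vanish in all ground states. There are 12 pentagons and 66 non-pentagon bonds, so

$$
M=\frac23\sum_PS_P^z+\frac13\sum_e^{np}S_e^z=84\eta=\frac{14h}{J_2},\qquad0\le h\le6J_2 .\tag{22}
$$

The moment is exactly linear up to saturation. We have not determined $M(h)$ at other ratios.

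In conclusion, the fullerenes with no frustration beyond that of their pentagons are $C_{60}$ and $D_{6h}$ $C_{84}$, and there are no others. For an arbitrary cage the frustration energy is a sum of logarithms, one for each well separated group of one, three or five pentagons. To within a constant it is largest for icosahedral symmetry. We have not evaluated the bounded remainder in Eq. (5), which would be needed to rank small isomers. All of these results are classical. The spin 1/2 model has been studied numerically on $C_{60}$ and other symmetric cages [16], and $D_{6h}$ $C_{84}$ offers a coplanar case for comparison.

---

[1] P. W. Fowler and D. E. Manolopoulos, *An Atlas of Fullerenes* (Oxford University Press, Oxford, 1995).

[2] D. Coffey and S. A. Trugman, Phys. Rev. Lett. **69**, 176 (1992).

[3] N. P. Konstantinidis, arXiv:1512.03925.

[4] N. P. Konstantinidis, SciPost Phys. Core **6**, 042 (2023).

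[5] C. V. Usenko and V. C. Usenko, arXiv:quant-ph/0101063. For symmetric clusters in general see H.-J. Schmidt and M. Luban, J. Phys. A **36**, 6351 (2003).

[6] C. A. Jiménez-Hoyos, R. Rodríguez-Guzmán, and G. E. Scuseria, arXiv:1408.4386.

[7] J. Villain, J. Phys. C **10**, 4793 (1977). Our trial state uses his description by half-integer charges.

[8] V. Vitelli and A. M. Turner, Phys. Rev. Lett. **93**, 215301 (2004); G. H. Zhang and D. R. Nelson, arXiv:2201.11201.

[9] L. Faria, S. Klein, and M. Stehlík, arXiv:1203.3912. They prove that deleting at most $\sqrt{12n/5}$ bonds makes any fullerene bipartite, and that this is sharp.

[10] Each point has a disk of fixed radius inside the open star of some vertex, and distinct vertices whose open stars meet are adjacent. A path of length $L$ therefore gives a chain of $\lesssim L+1$ steps. Distinct vertices are at least $\sqrt3/2$ apart, and each step has length 1.

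[11] M. Troyanov, Enseign. Math. **32**, 79 (1986); W. P. Thurston, Geom. Topol. Monogr. **1**, 511 (1998).

[12] Translate and scale so that a smallest closed disk containing seven of the points is the unit disk. Any seven then have diameter at least 1. Twelve unit disks cannot cover a disk of radius 4, so some $z_0$ with $|z_0|\le4$ is at least 1 from every point. Use $1/(z-z_0)$ as the new coordinate. All images have modulus at most 1, and any seven include one of modulus at least $1/5$. If seven images had diameter at most $1/100$, their original diameter would be at most $0.01/(0.19)^2<1$.

[13] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); R. Alicandro and M. Cicalese, Arch. Ration. Mech. Anal. **192**, 501 (2009).

[14] N. P. Konstantinidis, Phys. Rev. B **76**, 104434 (2007).

[15] M. Axenovich and M. Luban, Phys. Rev. B **63**, 100407 (2001).

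[16] R. Rausch, C. Plorin, and M. Peschke, SciPost Phys. **10**, 087 (2021); A. Szabó, S. Capponi, and F. Alet, arXiv:2311.01496.
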